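\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Massive Dirac determinants]{Sharp inequalities for massive Dirac determinants in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat space maximizes the free energy of a free Dirac field in $2+1$ dimensions among all compactly supported deformations of the spatial metric, for every mass and every temperature. Fischetti, Wallis, and Wiseman found this behavior at second order in the deformation; our result holds for deformations of any size. We prove the same statement for area-preserving deformations of the hyperbolic plane. For closed surfaces of positive genus, we show that at fixed area the $L^2$-determinant of the massive Dirac operator is minimized precisely by the metrics of constant curvature. These results follow from a sharp bound for the regularized trace of the resolvent. We obtain that bound by inserting a branch point and varying both its position and its exponent, which is allowed to be complex.
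\end{abstract}

\maketitle

\section{Introduction}

A quantum field living on a surface contributes to the energy of that surface, and the contribution depends on the metric. A basic example is graphene, whose low-energy excitations are Dirac fermions. Fischetti, Wallis, and Wiseman \cite{FWW1} discovered that, to leading order, every perturbation of the flat plane lowers the free energy of a free scalar or Dirac field, whatever the mass and the temperature. Cheamsawat, Wallis, and Wiseman \cite{CWW} found the same sign for slowly varying metrics. These works raise the question of whether flat space is a \emph{global} maximum. For holographic conformal field theories at zero temperature, a positive answer was given in \cite{FW}. For the free Dirac field on the plane, the results listed in \cite[Table 1]{FWW2} cover only the two asymptotic regimes just mentioned. Here we answer the question for the Dirac field.

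Mathematically, this is an extremal problem for a regularized determinant. Without a mass, the dependence of such a determinant on the conformal factor is given by Polyakov's formula \cite{Po}, and extremal properties can be read off from it, as Osgood, Phillips, and Sarnak did for the Laplacian \cite{OPS}. The free energy, however, involves massive determinants even when the field itself is massless, and these depend nonlocally on the metric.

\subsection{Geometric setting}
For $\kappa\le0$, let $g_\kappa$ denote the complete metric of constant curvature $\kappa$ on the plane $X$. We write $K$ and $dA$ for the Gaussian curvature and the area element of a metric $g$. All metrics are smooth. We consider two classes of them.

\begin{defn}\label{def:compact}
A metric $g$ on $X$ is a \emph{compactly supported deformation} of $g_\kappa$ if $g=g_\kappa$ outside a compact set $Z$. If $\kappa<0$, we also require that $Z$ has the same area in both metrics. We set $\Omega:=X$.
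\end{defn}

\begin{defn}\label{def:periodic}
A metric $g$ on $X$ is \emph{periodic} if $(X,g)$ is the universal cover of a closed oriented Riemannian surface $M=X/\Gamma$ of genus at least one. We set $\kappa:=2\pi\chi(M)/\Area(M)$, and we let $\Omega$ be a fundamental domain.
\end{defn}

In both cases, the Gauss--Bonnet theorem gives $\int_\Omega(K-\kappa)\,dA=0$. No condition is imposed on the sign or the size of $K$.

\subsection{The regularized determinant of the massive Dirac operator}
The Dirac operator $D_g$ of $(X,g)$ is essentially self-adjoint \cite{Ch}. Let $L_g$ be the restriction of $D_g^2$ to spinors of one chirality, and let $h_g(t,x)$ be its heat kernel on the diagonal. By charge conjugation, the two chiralities give the same function. We write $h_\kappa(t)$ for the constant $h_{g_\kappa}(t,x)$. The standard formulas for the heat coefficients \cite[\S4]{Va} give
\[
4\pi t\,h_g(t,x)=1-\frac{K}{6}\,t-\Big(\frac{K^2}{60}+c_0\Delta K\Big)t^2+O(t^3),\qquad t\downarrow0,
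\]
with a universal constant $c_0$. The relative heat trace therefore satisfies
\begin{equation}\label{eq:theta}
\Theta_g(t):=\int_\Omega\big(h_g(t,x)-h_\kappa(t)\big)\,dA
=-\frac{t}{240\pi}\int_\Omega(K-\kappa)^2\,dA+O(t^2).
\end{equation}
It grows at most linearly as $t\to\infty$; in the setting of Definition \ref{def:compact}, see \eqref{eq:variation}. For $m>0$ we define
\[
\cR_g(m):=\int_0^\infty e^{-m^2t}\,\Theta_g(t)\,dt,\qquad
\cP_g(m):=-\int_0^\infty e^{-m^2t}\,\Theta_g(t)\,\frac{dt}{t}.
\]
Thus $\cR_g(m)$ is the trace of $(L_g+m^2)^{-1}$ and $\cP_g(m)$ is the logarithm of the zeta-regularized determinant of $L_g+m^2$, each relative to constant curvature. For periodic metrics, the determinant is the $L^2$-determinant in the sense of \cite{Lo}. We also need the local quantity
\[
\rho_g(m,x):=\int_0^\infty e^{-m^2t}\Big(h_g(t,x)-\frac1{4\pi t}\Big)dt .
\]

Following \cite[(9), (10)]{FWW1}, with the area term subtracted as in \cite{CWW}, the relative free energy of a Dirac field of mass $m\ge0$ at temperature $T>0$ is
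\begin{equation}\label{eq:free}
\Delta F_g(m,T):=-T\sum_{n\in\Z}\cP_g\Big(\sqrt{m^2+(2n+1)^2\pi^2T^2}\Big).
\end{equation}
At $T=0$ this is replaced by the vacuum energy $-\frac1{2\pi}\int_\R\cP_g(\sqrt{m^2+\omega^2})\,d\omega$.

The function $\Theta_g$ was computed to second order around the flat metric in \cite{FWW1}. The behavior of $\cP_g$ for large mass follows from \eqref{eq:theta}. On closed surfaces, the first terms of the expansion for small mass were derived in \cite{BLE,NB}. None of these expansions determines the sign for a given metric at a given mass.

\subsection{Main results}
Our first result concerns the free energy.

\begin{theorem}\label{t:free}
Let $g$ be a compactly supported deformation of the Euclidean or hyperbolic metric. Then
\[
\Delta F_g(m,T)\le0\qquad\text{for all } m\ge0,\ T\ge0 .
\]
Equality holds for some $(m,T)$ if and only if $g$ is isometric to $g_\kappa$.
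\end{theorem}

In fact, each term of \eqref{eq:free} has the right sign.

\begin{theorem}\label{t:det}
Let $g$ be as in Definition \ref{def:compact} or Definition \ref{def:periodic}. Then $\cR_g(m)\le0$ for all $m>0$. If $K\equiv\kappa$, then $\cP_g\equiv0$. Otherwise $\cP_g$ is strictly positive and strictly decreasing on $(0,\infty)$.
\end{theorem}

Both theorems will be deduced from the following explicit bound.

\begin{theorem}\label{t:res}
Let $g$ be periodic. Then for all $m>0$,
\begin{equation}\label{eq:main}
\frac1{\Area(M)}\int_\Omega\rho_g(m,x)\,dA\le\frac14\int_0^\infty\frac{\log\big(1+|\kappa|s^2/m^2\big)}{\sinh^2(\pi s)}\,ds,
\end{equation}
with equality if $K\equiv\kappa$.
\end{theorem}

\begin{remark}
Multivalued solutions of the massive Dirac equation, and the equations obtained by moving their branch points, go back to Sato, Miwa, and Jimbo \cite{SMJ}. They were studied on the hyperbolic plane in \cite{PBT}, through Ward identities in \cite{DS}, and with a spatially cut off mass in \cite{BMW}. Proposition \ref{p:move} below is an identity of this type for a variable metric. Imaginary exponents, integrated against $\sinh^{-2}(\pi s)$, appear in computations of entanglement entropy \cite{CaHu}. Here we use them to bound $\rho_g$ by the logarithms of nonnegative functions whose averages are known. Jensen's inequality then gives \eqref{eq:main}.
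\end{remark}

\begin{remark}
In \cite{FWW2} the analogous question is posed for the sphere, together with the stronger conjecture that the relative heat trace has a fixed sign for every $t$. We do not treat the sphere, and we prove the sign only for the Laplace transform of $\Theta_g$.
\end{remark}

\subsection{Organization}
In \S\ref{s:disk} we study the Dirac equation on a disk with one branch point. In \S\ref{s:exhaust} we let the disk exhaust $X$ and prove Theorem \ref{t:res}. Theorems \ref{t:free} and \ref{t:det} are proven in \S\ref{s:compact}. Appendix \ref{s:const} contains the calculation for constant curvature.

\section{The Dirac equation on a disk with a branch point}\label{s:disk}

Let $B_R:=\{|z|<R\}$, $\pa:=\pa_z$, and $\db:=\pa_{\bar z}$. Integrals over plane domains are taken with respect to Lebesgue measure unless otherwise indicated. Let $q>0$ be smooth on $\overline{B_R}$. In the application, $g=e^{2\varphi}|dz|^2$ and $q=me^\varphi/2$. Set
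\[
q_0:=q(0),\qquad \ell_\alpha(z):=\frac{|z|^{2\alpha}-1}{\alpha},\qquad \ell_0(z):=\log|z|^2 .
\]
For $-\frac18<\Rea\alpha<\frac35$ we consider the problem
\begin{equation}\label{eq:system}
\begin{aligned}
&\db\psi_1=q|z|^{-2\alpha}\psi_2,\qquad \pa\psi_2=q|z|^{2\alpha}\psi_1&&\text{for }0<|z|<R,\\
&\psi_2=-R^{2\alpha-1}z\,\psi_1&&\text{for }|z|=R.
\end{aligned}
\end{equation}
When $\alpha=0$, this is the massive Dirac equation with the elliptic boundary condition of \cite{BM}. In general, $(z^\alpha\psi_1,\bar z^{-\alpha}\psi_2)$ is a multivalued solution of that equation.

\begin{defn}
A \emph{solution with residue} $c\in\C$ is a solution $\psi$ of \eqref{eq:system}, smooth on $\overline{B_R}\setminus\{0\}$, such that
\[
\xi:=\psi-c\,\big(1/z,\;q_0\ell_\alpha\big)\ \in\ Y:=L^4(B_R)\times C(\overline{B_R}).
\]
\end{defn}

The function $\xi$ satisfies
\begin{equation}\label{eq:xi}
(\db\xi_1,\pa\xi_2)=V_\alpha\xi+cf_\alpha,
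\end{equation}
where
\[
V_\alpha\xi:=\big(q|z|^{-2\alpha}\xi_2,\ q|z|^{2\alpha}\xi_1\big),\qquad
f_\alpha:=\big(qq_0\ell_{-\alpha},\ (q-q_0)|z|^{2\alpha}/z\big).
\]
Since $\xi\in L^2$ and the right side is integrable, \eqref{eq:xi} holds across the origin. For a solution with residue $1$, we define
\begin{equation}\label{eq:N}
b:=\xi_2(0),\qquad
N(\alpha):=q_0^{2\alpha}\,\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\Big(1-\frac{\alpha b}{q_0}\Big).
\end{equation}
For $\alpha\ne0$ we also write $u:=b-q_0/\alpha$, so that the last factor in \eqref{eq:N} is $-\alpha u/q_0$. If $\Rea\alpha>0$, then $u=\psi_2(0)$. If $\Rea\alpha=0$, then $\xi_1$ is continuous by \eqref{eq:xi}, and we set $a:=\xi_1(0)$.

The pair $(R\psi_1(Rz),R^{1-2\alpha}\psi_2(Rz))$ is a solution on $B_1$ with the same residue, for the potential $Rq(Rz)$. This rescaling multiplies $q_0$ and $a$ by $R$ and $u$ by $R^{1-2\alpha}$, so it preserves $N$. We therefore take $R=1$ in all the proofs of this section.

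\subsection{Solvability}
On the lines $\Rea\alpha=0$ and $\Rea\alpha=\frac12$, the system has a real structure. This lets us apply the similarity principle of Bers and Vekua \cite{Ve}, which we recall. Suppose that $\db v=p\bar v$ in $B_1\setminus\{0\}$, with $p$ bounded. Put $f=p\bar v/v$ where $v\neq0$ and $f=0$ elsewhere, and let
\begin{equation}\label{eq:w}
w(z):=\frac1\pi\int_{B_1}\Big(\frac{f(\zeta)}{z-\zeta}+\frac{z\,\overline{f(\zeta)}}{1-\bar\zeta z}\Big)d^2\zeta .
\end{equation}
Then $w$ is continuous on $\overline{B_1}$ and real on the unit circle. Moreover $|w|\le4\sup|p|$ and $\db w=f$. Hence $e^{-w}v$ is holomorphic in $B_1\setminus\{0\}$.

\begin{prop}\label{p:lines}
Let $\psi$ be a solution with residue $c$.
\begin{enumerate}
\item If $\Rea\alpha=0$ and $k\in\C$, then $z\,(k\psi_1+\overline{k\psi_2})$ is continuous and equals $kc$ at the origin. If $kc\ne0$, it has no zeros in $B_R$. Its modulus is at most $2|kc|\exp(8R\sup q)$.
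\item If $\Rea\alpha=\frac12$, then $|\psi_2(0)|=|c|$.
\end{enumerate}
In both cases, $c=0$ implies $\psi=0$.
\end{prop}

\begin{proof}
(1) The function $v_k:=k\psi_1+\overline{k\psi_2}$ satisfies $\db v_k=q|z|^{-2\alpha}\bar v_k$, and $\bar v_k=-zv_k$ on the unit circle. Since $v_k-kc/z\in L^4$, the function $F=e^{-w}v_k$ has at most a simple pole. On the circle $\bar F=-zF$, and comparing Fourier coefficients gives $F=\beta/z-\bar\beta$. Thus
\[
zv_k=e^{w}\,(\beta-\bar\beta z),\qquad \beta=kc\,e^{-w(0)}.
\]
This proves (1). If $c=0$, then $v_1=v_i=0$, so $\psi=0$.

(2) Now put $v_k:=kz\psi_1+\overline{k\psi_2}\in L^4$. Then $\db v_k=qz|z|^{-2\alpha}\bar v_k$, the coefficient is bounded, and $v_k$ is purely imaginary on the circle. So $e^{-w}v_k$ is constant. In particular, $v_k$ is continuous and vanishes either nowhere or identically. It follows that $z\psi_1=c+z\xi_1$ is continuous, and its value at $0$ is $c$ because $\xi_1\in L^4$. Therefore
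\[
v_k(0)=kc+\overline{k\psi_2(0)}.
\]
The real-linear map $\C\to i\R$, $k\mapsto v_k(1)$, has a nontrivial kernel. For $k\neq0$ in this kernel we have $v_k\equiv0$, whence $|\psi_2(0)|=|c|$. If $c=0$, then every $v_k$ vanishes at $0$, hence identically, and so $\psi=0$.
\end{proof}

Between the two lines there is no real structure, and we use a continuity argument.

\begin{prop}\label{p:exist}
Let $\mathcal U$ be the set of $\alpha$ for which the only solution with residue $0$ is zero. Then $\mathcal U$ is open. For $\alpha\in\mathcal U$ there is a unique solution with residue $1$, and $\xi\in Y$ depends holomorphically on $\alpha$. Moreover, $\mathcal U$ contains the closed strip $0\le\Rea\alpha\le\frac12$, and $b$ is bounded on this strip.
\end{prop}

\begin{proof}
The problem $(\db\eta_1,\pa\eta_2)=f$, with $\eta_2=-z\eta_1$ on the circle, is solved by $\eta=Sf$, where
\[
Sf(z):=\frac1\pi\int_{B_1}\Big(\frac{f_1(\zeta)}{z-\zeta}-\frac{f_2(\zeta)}{1-\bar\zeta z},\ \ \frac{f_2(\zeta)}{\bar z-\bar\zeta}-\frac{f_1(\zeta)}{1-\zeta\bar z}\Big)d^2\zeta .
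\]
Comparing Fourier coefficients shows that the solution is unique. Since $\ell_\alpha=0$ on the circle, elliptic regularity shows that solutions with residue $c$ correspond exactly to solutions $\xi\in Y$ of
\begin{equation}\label{eq:fredholm}
(1-T_\alpha)\xi=c\,\big(Sf_\alpha-(0,1)\big),\qquad T_\alpha:=SV_\alpha .
\end{equation}

Let $W$ be the Banach space of pairs $f\in L^{3/2}\times L^{5/2}$ such that $f_1$ is bounded on $|z|\ge\frac12$. By H\"older's inequality, $V_\alpha:Y\to W$ and $f_\alpha\in W$ are holomorphic for $-\frac18<\Rea\alpha<\frac35$, and they are bounded on the closed strip. The Cauchy transform maps $L^{3/2}$ compactly into $L^4$, and it maps $L^{5/2}$ into a H\"older space. The terms of $Sf$ with denominators $1-\bar\zeta z$ and $1-\zeta\bar z$ are H\"older continuous as well, because these kernels are smooth for $|\zeta|\le\frac12$. Thus $S:W\to Y$ is compact, and the first assertions follow from the Fredholm alternative.

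Now let $|\Ima\alpha|\to\infty$ within the closed strip. For fixed $\eta\in Y$, the Riemann--Lebesgue lemma in the variable $\log|z|$ shows that $V_\alpha\eta\to0$ weakly in $L^{3/2}$. The images of the unit ball of $Y$ under all the $T_\alpha$ lie in one compact subset of $Y$. Hence $T_\alpha\to0$ strongly, and then $\|T_\alpha^2\|\to0$. So there is $s_0$ such that, for $|\Ima\alpha|\ge s_0$ and $t\in[0,1]$, the operator $1-tT_\alpha$ is invertible with uniformly bounded inverse.

Let $Q$ be the rectangle $0\le\Rea\alpha\le\frac12$, $|\Ima\alpha|\le s_0$. Proposition \ref{p:lines}, applied to the potentials $tq$, shows that $1-tT_\alpha$ is also invertible on the vertical sides of $Q$. By compactness,
\[
\|(1-tT_\alpha)^{-1}\|\le C\qquad\text{for }(t,\alpha)\in[0,1]\times\pa Q .
\]
Suppose that, for some $t$, the operator $1-tT_\alpha$ is invertible throughout $Q$. Then the same bound holds on $Q$ by the maximum principle. Consequently $1-t'T_\alpha$ is invertible on $Q$ whenever $C|t'-t|\sup_Q\|T_\alpha\|<1$. Starting from $t=0$, we reach $t=1$ in finitely many steps. The boundedness of $b$ now follows from \eqref{eq:fredholm}.
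\end{proof}

\subsection{Varying the exponent}
Let $\gamma_e$ be Euler's constant. By \eqref{eq:N},
\begin{equation}\label{eq:Nprime}
N(0)=1,\qquad N'(0)=2\log q_0+2\gamma_e-\frac{b|_{\alpha=0}}{q_0}.
\end{equation}

\begin{prop}\label{p:poisson}
We have
\[
\Rea N'(0)\le\pi\int_0^\infty\frac{\log|N(is)N(-is)|}{\sinh^2(\pi s)}\,ds .
\]
\end{prop}

\begin{proof}
By Proposition \ref{p:exist} and Stirling's formula, $N$ is holomorphic near the closed strip, and $|N(\alpha)|\le C(1+|\alpha|)$ there. On the line $\Rea\alpha=\frac12$ we have $|\Gamma(1-\alpha)/\Gamma(1+\alpha)|=1/|\alpha|$, and $|u|=1$ by Proposition \ref{p:lines}. Hence $|N|=1$ on this line.

The function $\log|N|$ is subharmonic and bounded above by a function of logarithmic growth. It is therefore majorized by the Poisson integral of its boundary values. For $0<\sigma<\frac12$ this reads
\[
\log|N(\sigma)|\le\int_0^\infty\frac{\sin(2\pi\sigma)}{\cosh(2\pi s)-\cos(2\pi\sigma)}\,\log|N(is)N(-is)|\,ds .
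\]
Divide by $\sigma$ and let $\sigma\downarrow0$. The left side tends to $\Rea N'(0)$. The kernel, divided by $\sigma$, is at most $\pi/\sinh^2(\pi s)$ and converges to this function. Since $N(is)N(-is)=1+O(s^2)$, Fatou's lemma gives the result.
\end{proof}

\subsection{Moving the branch point}
For $x\in B_R$, consider the automorphism of $B_R$ and the potential given by
\begin{equation}\label{eq:tau}
\tau_x(z):=\frac{z+x}{1+\bar xz/R^2},\qquad q_x:=(q\circ\tau_x)\,|\tau_x'| .
\end{equation}
We write $N(\alpha;x)$ and $a(\alpha;x)$ for the quantities associated with the potential $q_x$, and we set
\[
A(\alpha;x):=a(\alpha;x)/\tau_x'(0),\qquad\Rea\alpha=0 .
\]
We record how these transform. If $q(z)$ is replaced by $q(e^{i\vartheta}z)$, then $\psi$ is replaced by $(e^{i\vartheta}\psi_1(e^{i\vartheta}z),\psi_2(e^{i\vartheta}z))$. So $N$ is unchanged, and $a$ is multiplied by $e^{i\vartheta}$. Now let $\gamma$ be an automorphism of $B_R$. Then $\gamma(\tau_x(z))=\tau_{\gamma(x)}(e^{i\vartheta}z)$, where $e^{i\vartheta}=\gamma'(x)\tau_x'(0)/\tau_{\gamma(x)}'(0)$. Therefore, replacing $q$ by $(q\circ\gamma)|\gamma'|$ has the effect
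\begin{equation}\label{eq:cov}
N(\alpha;x)\mapsto N(\alpha;\gamma(x)),\qquad A(\alpha;x)\mapsto\gamma'(x)A(\alpha;\gamma(x)).
\end{equation}

\begin{prop}\label{p:move}
For real $s\ne0$, the function $A(is;\cdot)$ is smooth on $B_R$, and
\begin{equation}\label{eq:move}
q(x)^2\,|N(is;x)|^2=q(x)^2+\frac{s^2R^2}{(R^2-|x|^2)^2}-is\,\frac{\pa A}{\pa\bar x}(is;x).
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha=is$. Equation \eqref{eq:fredholm} can then be solved in $C(\overline{B_1})^2$, and its data depend smoothly on $x$. This gives the smoothness. By \eqref{eq:cov}, every term of \eqref{eq:move} transforms as a density under automorphisms of the disk. So it suffices to treat $x=0$.

Let a dot denote $\pa/\pa\bar x$ at $x=0$. Since $\tau_x'(0)=1-|x|^2$, we have $\dot A=\dot a$. Moreover
\[
\dot q=Eq-zq,\qquad E:=\db-z^2\pa .
\]
The derivative $\dot\psi$ is bounded, and $\dot\psi_1$ is continuous with $\dot\psi_1(0)=\dot a$. It satisfies the boundary condition and solves the linearized system
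\begin{equation}\label{eq:lin}
\db\eta_1=|z|^{-2\alpha}(q\eta_2+\dot q\psi_2),\qquad
\pa\eta_2=|z|^{2\alpha}(q\eta_1+\dot q\psi_1).
\end{equation}

We construct this solution explicitly. Put
\[
\eta_1:=E\psi_1-(1+\alpha)z\psi_1,\qquad \eta_2:=E\psi_2-\frac{\alpha}{\bar z}\,\psi_2 .
\]
Using $[\db,E]=0$, $[\pa,E]=-2z\pa$, and $E|z|^{2\alpha}=\alpha(1/\bar z-z)|z|^{2\alpha}$, one checks that $\eta$ solves \eqref{eq:lin} away from the origin. The vector field $E$ is tangent to the unit circle, so there
\[
\eta_2=z^2\psi_1-zE\psi_1+\alpha z^2\psi_1=-z\eta_1 .
\]
Since $\bar\alpha=-\alpha$, the pair $(\bar\psi_2,\bar\psi_1)$ solves \eqref{eq:system}. Hence
\[
\hat\eta:=\eta+\alpha u\,(\bar\psi_2,\bar\psi_1)
\]
also satisfies the boundary condition and solves \eqref{eq:lin} away from the origin.

The right side of \eqref{eq:xi} is bounded, so $\xi\in W^{1,p}$ near $0$ for every $p<\infty$. For every $\theta<1$ we thus have
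\[
\psi_1=\frac1z+a+O(|z|^\theta),\qquad \psi_2=\frac{q_0}{\alpha}|z|^{2\alpha}+u+O(|z|^\theta),
\]
and the gradients of the remainders lie in every $L^p$. It follows that $\eta_2+\alpha u/\bar z$ lies in every $L^p$, and hence so does $\hat\eta_2$. For the first component we use $\db\psi_1=q|z|^{-2\alpha}\psi_2$ to get
\begin{align*}
\eta_1&=\frac{q_0^2}{\alpha}+q_0u|z|^{-2\alpha}-\alpha-z^2\pa\xi_1+o(1),\\
\alpha u\,\bar\psi_2&=-q_0u|z|^{-2\alpha}+\alpha|u|^2+o(1).
\end{align*}
Thus $\hat\eta$ lies in every $L^p$ and solves \eqref{eq:lin} across the origin. By elliptic regularity, $\hat\eta-\dot\psi$ is a solution with residue $0$. It vanishes by Proposition \ref{p:lines}.

Averaging $\hat\eta_1=\dot\psi_1$ over disks shrinking to the origin gives
\[
\dot a=\frac{q_0^2}{\alpha}-\alpha+\alpha|u|^2,\qquad\text{that is,}\qquad s^2|u|^2=q_0^2+s^2-is\,\dot a .
\]
Finally, $q_0|N(is)|=|su|$ by \eqref{eq:N}.
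\end{proof}

\section{The resolvent inequality for periodic metrics}\label{s:exhaust}

Let $g$ be periodic, and fix $m>0$. By uniformization, we identify $X$ with $B_{R_\infty}$, where $R_\infty=\infty$ in genus one and $R_\infty=1$ in higher genus. The deck transformations are translations or automorphisms of the unit disk, respectively. Write $g=e^{2\varphi}|dz|^2$, and put
\[
\lambda(r):=1\quad\text{if }R_\infty=\infty,\qquad \lambda(r):=\frac1{1-r}\quad\text{if }R_\infty=1 .
\]
Since $M$ is compact, $e^{\varphi(z)}$ is comparable to $\lambda(|z|)$.

\subsection{Uniform estimates}
In this subsection, $\frac34\le R<R_\infty$, and $q$ is any smooth potential on $\overline{B_R}$ satisfying
\begin{equation}\label{eq:class}
\Lambda^{-1}\lambda(|z|)\le q(z)\le\Lambda\lambda(|z|)\ \text{ on }B_R,\qquad|\nabla q|\le\Lambda\ \text{ on }B_{1/2},
\end{equation}
for some $\Lambda\ge1$. Constants depend on $\Lambda$, but not on $q$, $R$, or $\alpha$.

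We begin with two estimates for a solution with residue $c$. If $|\Rea\alpha|\le\frac1{10}$, then $f_\alpha$ and the coefficients of $V_\alpha$ are uniformly bounded in $L^8(B_{1/2})$. Interior elliptic estimates for \eqref{eq:xi} give
\begin{equation}\label{eq:local}
\|\xi\|_{C^{1/2}(B_r)}\le C_r\big(|c|+\|\xi\|_{L^1(B_{1/2})}\big),\qquad r<\tfrac12 .
\end{equation}
Next, put $\phi:=(|z|^\alpha\psi_1,|z|^{-\alpha}\psi_2)$ and $s:=\Ima\alpha$. Then
\begin{equation}\label{eq:current}
\db(\phi_1\bar\phi_2)=q|\phi|^2+\frac{is}{\bar z}\,\phi_1\bar\phi_2 .
\end{equation}
The real part of the right side is at least $q|\phi|^2/2$ wherever $|z|q\ge|s|$. On $|z|=R$ we have $\frac z{|z|}\phi_1\bar\phi_2=-|\phi_1|^2\le0$. So if $r<R$ and $r\lambda(r)\ge\Lambda|s|$, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\int_{r<|z|<R}q|\phi|^2\le-\Rea\int_{|z|=r}\frac{z}{|z|}\,\phi_1\bar\phi_2\,|dz|\le\frac12\int_{|z|=r}|\phi|^2\,|dz| .
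\end{equation}

\begin{prop}\label{p:large}
For $\alpha=is$ with $s\in\R$, the solution with residue $1$ satisfies
\[
|a|+|b|+\|\xi\|_{L^1(B_{1/2})}+\int_{\frac12<|z|<R}\lambda\,|\psi|^2\le e^{C(1+s^2)} .
\]
\end{prop}

\begin{proof}
Here $|\phi|=|\psi|$. Put $n:=1+|s|$. Define $r_1\geq\frac12$ by $r_1\lambda(r_1)=\Lambda n$, and set
\[
\delta:=\frac1{4\lambda(r_1)},\qquad r_2:=r_1+\delta,\qquad r_3:=r_1+2\delta .
\]
Then $r_3$, $1/\delta$, and $r_1/\delta$ are at most $Cn$, and $r_3\,q\le Cn$ on $B_{r_3}\cap B_R$.

For $k\in\{1,i\}$, let $U_k:=z(k\psi_1+\overline{k\psi_2})$. Then $|U_1|^2+|U_i|^2=2|z\psi|^2$ and $|\db U_k|\le q|U_k|$. By \eqref{eq:local} and \eqref{eq:energy}, it suffices to show that $|U_k|\le e^{Cn^2}$ on $B_{r_1}\cap B_R$. If $R\le r_3$, this follows from Proposition \ref{p:lines}(1).

Suppose that $R>r_3$. By the same proposition, $U_k$ has no zeros and $|U_k(0)|=1$. The similarity principle on $B_{r_3}$ gives
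\[
U_k=e^{w_k}H_k,\qquad |w_k|\le Cn,\qquad w_k(0)=0,
\]
where $H_k$ is holomorphic and has no zeros. Let $\mu(r):=\max_k\max_{|z|\le r}|H_k|$. We apply the mean value inequality on disks of radius $\delta$ centered on $|z|=r_2$, and then \eqref{eq:energy} with $r=r_1$. This gives
\[
\mu(r_2)\le e^{Cn}\mu(r_1).
\]
Choose $k$ and $z_1$ with $|z_1|=r_1$ and $|H_k(z_1)|=\mu(r_1)$. The function $\log\mu(r_2)-\log|H_k|$ is harmonic and nonnegative on $B_{r_2}$, and it is at most $Cn$ at $z_1$. By Harnack's inequality, its value at the origin satisfies
\[
\log\mu(r_2)\le\frac{r_2+r_1}{r_2-r_1}\,Cn\le C'n^2 . \qedhere
\]
\end{proof}

The weight in Proposition \ref{p:poisson} is singular at $s=0$, so we need a better bound there.

\begin{prop}\label{p:small}
We have $|N'(0)|\le C$, and $\log|N(is)N(-is)|\le Cs^2$ for all $s\in\R$.
\end{prop}

\begin{proof}
We claim that there is $\eps\in(0,\frac1{10})$ such that, for $|\alpha|\le\eps$, every solution with residue $c$ satisfies $\|\xi\|_{L^2(B_{1/2})}\le C|c|$.

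Otherwise there is a sequence of radii, potentials, and solutions with $\alpha\to0$, $c\to0$, and $\|\xi\|_{L^2(B_{1/2})}=1$. By \eqref{eq:class} and \eqref{eq:local}, along a subsequence $q$ and $\xi$ converge locally uniformly in $B_{1/2}$. The limits $q^*>0$ and $\xi^*$ satisfy $\db\xi_1^*=q^*\xi_2^*$ and $\pa\xi_2^*=q^*\xi_1^*$ in all of $B_{1/2}$. Eventually \eqref{eq:energy} applies with $r=\frac14$. By \eqref{eq:current} for $\xi^*$, its middle term converges to
\[
-2\int_{B_{1/4}}q^*|\xi^*|^2\le0 .
\]
Hence $\xi^*=0$ on $B_{1/4}$, and the left side of \eqref{eq:energy} tends to zero. Thus $\|\xi\|_{L^2(B_{1/2})}\to0$, a contradiction.

By the claim, Proposition \ref{p:exist}, and \eqref{eq:local}, the function $N$ is holomorphic and uniformly bounded for $|\alpha|\le\eps$. The function $N(\alpha)N(-\alpha)$ is even and equals $1$ at $0$. Cauchy's estimates therefore give the first assertion, and the second for $|s|\le\eps/2$. For $|s|\ge\eps/2$, the second follows from Proposition \ref{p:large}.
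\end{proof}

\subsection{Removing the boundary}
From now on, $q:=me^\varphi/2$. We write $q_{x,R}$, $N_R$, and $A_R$ for the objects of \S\ref{s:disk} associated with the restriction of $q$ to $B_R$.

Let $x$ range over a compact subset of $X$, and let $R$ be sufficiently close to $R_\infty$. Then $|\tau_x'|$ is bounded above and below on $B_R$, and
\[
R^2-|\tau_x(z)|^2=|\tau_x'(z)|\,(R^2-|z|^2).
\]
So $\lambda(|\tau_x(z)|)$ is comparable to $\lambda(|z|)$, and the potentials $q_{x,R}$ satisfy \eqref{eq:class} with a single $\Lambda$. As $R\to R_\infty$, they converge locally smoothly to the potential $q_{x,R_\infty}$ given by \eqref{eq:tau}, where $\tau_x(z)=z+x$ if $R_\infty=\infty$.

\begin{prop}\label{p:limit}
As $R\to R_\infty$, the following limits hold pointwise and locally boundedly in $x$.
\begin{enumerate}
\item $N_R'(0;x)\to4\pi\rho_g(m,x)$.
\item For each real $s$, $A_R(is;x)\to A_\infty(is;x)$, where the one-form $A_\infty(is;x)\,dx$ is $\Gamma$-invariant.
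\end{enumerate}
\end{prop}

\begin{proof}
Local boundedness follows from Propositions \ref{p:large} and \ref{p:small}. Fix $x$ and $s$. Call $\psi$ a \emph{decaying solution} if it solves the differential equations in \eqref{eq:system} on $X\setminus\{0\}$, with $\alpha=is$ and potential $q_{x,R_\infty}$, and if
\[
\xi=\psi-(1/z,q_0\ell_\alpha)\ \text{ is continuous},\qquad\int_{|z|>\frac12}\lambda|\psi|^2<\infty .
\]
By Proposition \ref{p:large} and interior estimates, every sequence $R\to R_\infty$ has a subsequence along which $\xi$ converges locally uniformly. The limit corresponds to a decaying solution.

(1) Let $s=0$. After pulling back $g$ by $\tau_x$, we may assume that $x=0$. By the conformal covariance of the Dirac operator \cite{Hi}, in a unitary frame
\[
D_g=-2i\,e^{-3\varphi/2}\begin{pmatrix}0&\pa\\ \db&0\end{pmatrix}e^{\varphi/2}.
\]
Let $\psi$ be a decaying solution. Then $\Psi:=e^{-\varphi/2}\psi$ is square integrable with respect to $dA$ away from $0$. Since $\db(1/z)$ is $\pi$ times the Euclidean Dirac mass,
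\[
(D_g+im)\Psi=\big(0,\,-2\pi i\,e^{\varphi(0)/2}\delta_0\big),
\]
where $\delta_0$ is the Dirac mass with respect to $dA$. Two such solutions differ by a smooth $L^2$ element of the kernel of $D_g+im$, which is zero by essential self-adjointness. So $\Psi$ is given by the kernel of $(D_g+im)^{-1}=(D_g-im)(D_g^2+m^2)^{-1}$. In particular,
\[
\Psi_2=-2\pi m\,e^{\varphi(0)/2}\,G(\cdot,0),
\]
where $G$ is the Green function of $L_g+m^2$.

Taking the Laplace transform of the heat kernel and comparing with the Euclidean one gives
\[
G(z,0)=-\frac1{2\pi}\Big(\log\frac{m\operatorname{dist}(z,0)}{2}+\gamma_e\Big)+\rho_g(m,0)+o(1).
\]
Since $m\operatorname{dist}(z,0)/2\sim q_0|z|$, we find that
\[
b=q_0\big(2\log q_0+2\gamma_e-4\pi\rho_g(m,0)\big).
\]
Now (1) follows from \eqref{eq:Nprime}.

(2) We show that all decaying solutions have the same value $a=\xi_1(0)$. Let $\eta$ be the difference of two of them; it is continuous at $0$. Let $\psi^-$ be a decaying solution for $-s$. The equations show that
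\[
\eta_1\psi_1^-\,dz+\eta_2\psi_2^-\,d\bar z
\]
is closed on $X\setminus\{0\}$. Its integral over $|z|=r$ tends to $2\pi i\,\eta_1(0)$ as $r\to0$. On the other hand, $\lambda|\eta||\psi^-|$ is integrable on $|z|>\frac12$, whereas $\int^{R_\infty}\lambda(r)\,dr=\infty$. So the same integral tends to zero along a sequence $r\to R_\infty$. Hence $\eta_1(0)=0$.

It follows that $A_R$ converges, and that the limit is determined by any decaying solution. The derivation of \eqref{eq:cov} thus applies to $A_\infty$ and every $\gamma\in\Gamma$. Since $(q\circ\gamma)|\gamma'|=q$, this gives the invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
Choose $\beta\in C_c^\infty(X)$ with $\beta\ge0$ and $\sum_{\gamma\in\Gamma}\beta\circ\gamma=1$. Then $d\nu:=\beta\,dA/\Area(M)$ is a probability measure. Fix $s\ne0$. By Proposition \ref{p:limit}(2) and unfolding,
\[
\int_X\beta\,\db A_R=-\int_XA_R\,\db\beta\ \longrightarrow\ -\int_\Omega A_\infty\,\db\Big(\sum_\gamma\beta\circ\gamma\Big)=0 .
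\]
The density $4R^2/(R^2-|x|^2)^2$ converges locally uniformly. Its limit is $0$ if $R_\infty=\infty$, and it is the area density of curvature $-1$ if $R_\infty=1$. In both cases, the Gauss--Bonnet theorem gives
\[
\int_X\beta\,\frac{4R^2}{(R^2-|x|^2)^2}\ \longrightarrow\ 2\pi|\chi(M)|=|\kappa|\Area(M).
\]
We multiply \eqref{eq:move} by $4\beta/m^2$ and integrate. Since $4q^2/m^2=e^{2\varphi}$, we obtain
\begin{equation}\label{eq:mean}
\lim_{R\to R_\infty}\int|N_R(is;x)|^2\,d\nu(x)=1+\frac{|\kappa|s^2}{m^2}.
\end{equation}

Set $I_R(s):=\int\log|N_R(is;x)N_R(-is;x)|\,d\nu(x)$. By Jensen's inequality and \eqref{eq:mean}, applied to $s$ and to $-s$,
\[
\limsup_{R\to R_\infty}I_R(s)\le\log\big(1+|\kappa|s^2/m^2\big).
\]
By Proposition \ref{p:small}, the integrand defining $I_R(s)$ is at most $Cs^2$, uniformly in $R$ and in $x\in\operatorname{supp}\beta$. We may therefore integrate Proposition \ref{p:poisson} against $\nu$, exchange the integrals, and apply Fatou's lemma. Together with Proposition \ref{p:limit}(1), this gives
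\[
4\pi\int\rho_g\,d\nu\le\limsup_{R\to R_\infty}\,\pi\int_0^\infty\frac{I_R(s)}{\sinh^2(\pi s)}\,ds
\le\pi\int_0^\infty\frac{\log(1+|\kappa|s^2/m^2)}{\sinh^2(\pi s)}\,ds .
\]
Since $\rho_g$ is $\Gamma$-invariant, this is \eqref{eq:main}. Equality for constant curvature is verified in Appendix \ref{s:const}.
\end{proof}

\section{The determinant and the free energy}\label{s:compact}

By Appendix \ref{s:const}, inequality \eqref{eq:main} says exactly that $\cR_g(m)\le0$ for periodic $g$. We pass to compactly supported deformations by approximation.

\begin{prop}\label{p:approx}
Let $g$ be a compactly supported deformation of $g_\kappa$. Then there are periodic metrics $g_j$ such that $\cR_{g_j}(m)\to\cR_g(m)$ for every $m>0$.
\end{prop}

\begin{proof}
Choose closed oriented surfaces $M_j$ of constant curvature $\kappa$, each containing an embedded ball of radius $j$. For $\kappa=0$ we take large tori. For $\kappa<0$ we take finite covers of a fixed surface, using that surface groups are residually finite.

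Let $g^\sigma:=(1-\sigma)g_\kappa+\sigma g$ for $\sigma\in[0,1]$. For large $j$ we transplant this deformation to the center of the ball in $M_j$, and we denote the resulting periodic metric by $g_j^\sigma$. Put $g_j:=g_j^1$. The average curvature of $g_j$ is $\kappa$. This is automatic if $\kappa=0$, and it follows from the area condition in Definition \ref{def:compact} if $\kappa<0$.

Define $\Theta^\sigma$ and $\Theta_j^\sigma$ by the integral in \eqref{eq:theta} for $g^\sigma$ and $g_j^\sigma$, always subtracting the same function $h_\kappa$. Both vanish at $\sigma=0$. We identify the $L^2$ spaces of spinors for different $\sigma$ by unitary maps that act pointwise and are the identity outside $Z$. Then $\dot L:=\pa_\sigma L_{g^\sigma}$ is a differential operator with coefficients supported in $Z$. Duhamel's formula and the semigroup property give
\begin{equation}\label{eq:variation}
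\pa_\sigma\Theta^\sigma(t)=-t\Tr\big(\dot L\,e^{-tL_{g^\sigma}}\big)-h_\kappa(t)\,\pa_\sigma\Area_{g^\sigma}(Z).
\end{equation}
The exchange of integrals is justified by the Gaussian decay of the heat kernel. For $g_j^\sigma$, the derivative of the operator is the sum of the translates of $\dot L$. Unfolding this sum gives the same formula for $\pa_\sigma\Theta_j^\sigma$, with $L_{g_j^\sigma}$ in place of $L_{g^\sigma}$.

The traces in these two formulas involve the heat kernels only near $Z\times Z$. The metrics $g^\sigma$ and $g_j^\sigma$ agree up to distance $j/2$ from $Z$ when $j$ is large. By finite propagation speed \cite{CGT}, the two heat kernels, and their derivatives of order at most two, differ near $Z\times Z$ by at most $Ce^{-cj^2/t}$, uniformly in $\sigma$ and $t>0$. Integrating in $\sigma$ gives
\[
|\Theta_{g_j}(t)-\Theta_g(t)|\le C\,t\,e^{-cj^2/t}.
\]
The result follows by dominated convergence.
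\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
By Theorem \ref{t:res} and Proposition \ref{p:approx}, we have $\cR_g\le0$ for both classes of metrics. If $K\equiv\kappa$, then $g$ is isometric to $g_\kappa$ and $\Theta_g\equiv0$. Otherwise, \eqref{eq:theta} gives
\begin{equation}\label{eq:largemass}
\cR_g(m)=-\frac1{240\pi m^4}\int_\Omega(K-\kappa)^2\,dA+O(m^{-6}),\qquad m\to\infty .
\end{equation}
So the real-analytic function $\cR_g$ is not identically zero, and it is negative except at isolated points. Since
\[
\cP_g(m)=-\int_m^\infty2\mu\,\cR_g(\mu)\,d\mu,
\]
the function $\cP_g$ is strictly positive and strictly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
If $g$ is isometric to $g_\kappa$, then $\Delta F_g\equiv0$. Otherwise $K\not\equiv\kappa$, so $\cP_g>0$ on $(0,\infty)$ by Theorem \ref{t:det}. The sum in \eqref{eq:free} converges by \eqref{eq:largemass}, and all its terms are positive. Thus $\Delta F_g(m,T)<0$ for $T>0$. For $T=0$, the same conclusion follows because the integrand defining the vacuum energy is positive.
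\end{proof}

\appendix
\section{The regularized resolvent in constant curvature}\label{s:const}

If $\kappa=0$, then $h_0(t)=1/(4\pi t)$, and both sides of \eqref{eq:main} vanish. If $\kappa<0$, the Plancherel measure for spinors on the hyperbolic plane, computed by Camporesi and Higuchi \cite{CH}, gives
\[
h_\kappa(t)=\frac{|\kappa|}{2\pi}\int_0^\infty e^{-|\kappa|s^2t}\,s\coth(\pi s)\,ds .
\]
Replacing $\coth(\pi s)$ by $1$ in this integral yields $1/(4\pi t)$. Taking the Laplace transform of the difference and integrating by parts, we obtain
\begin{align*}
\rho_{g_\kappa}(m,x)&=\frac1{4\pi}\int_0^\infty\frac{2|\kappa|s}{m^2+|\kappa|s^2}\,\big(\coth(\pi s)-1\big)\,ds\\
&=\frac14\int_0^\infty\frac{\log(1+|\kappa|s^2/m^2)}{\sinh^2(\pi s)}\,ds .
\end{align*}
This is the right side of \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{BMW} R. Bauerschmidt, S. Mason, and C. Webb, \emph{Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point}, arXiv:2508.14806.

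\bibitem{BM} M. V. Berry and R. J. Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London Ser. A \textbf{412} (1987), 53--74.

\bibitem{BLE} A. Bilal, C. de Lacroix, and H. Erbin, \emph{Effective gravitational action for 2D massive fermions}, arXiv:2109.03637.

\bibitem{CH} R. Camporesi and A. Higuchi, \emph{On the eigenfunctions of the Dirac operator on spheres and real hyperbolic spaces}, J. Geom. Phys. \textbf{20} (1996), 1--18.

\bibitem{CaHu} H. Casini and M. Huerta, \emph{Entanglement entropy in free quantum field theory}, J. Phys. A \textbf{42} (2009), 504007.

\bibitem{CWW} K. Cheamsawat, L. Wallis, and T. Wiseman, \emph{Free energy dependence on spatial geometry for $(2+1)$-dimensional QFTs}, arXiv:1811.05995.

\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

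\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{DS} B. Doyon and J. Silk, \emph{Correlation functions of twist fields from Ward identities in the massive Dirac theory}, arXiv:1103.2328.

\bibitem{FWW1} S. Fischetti, L. Wallis, and T. Wiseman, \emph{What spatial geometries do $(2+1)$-dimensional quantum field theory vacua prefer?}, Phys. Rev. Lett. \textbf{120} (2018), 261601; arXiv:1803.04414.

\bibitem{FWW2} S. Fischetti, L. Wallis, and T. Wiseman, \emph{Does the round sphere maximize the free energy of $(2+1)$-dimensional QFTs?}, arXiv:2003.09428.

\bibitem{FW} S. Fischetti and T. Wiseman, \emph{On universality of holographic results for $(2+1)$-dimensional CFTs on curved spacetimes}, J. High Energy Phys. (2017), no. 12, 133.

\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

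\bibitem{Lo} J. Lott, \emph{Heat kernels on covering spaces and topological invariants}, J. Differential Geom. \textbf{35} (1992), 471--510.

\bibitem{NB} M. Namuduri and A. Bilal, \emph{Effective gravitational action for 2D massive Majorana fermions on arbitrary genus Riemann surfaces}, arXiv:2308.05802.

\bibitem{OPS} B. Osgood, R. Phillips, and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{PBT} J. Palmer, M. Beatty, and C. A. Tracy, \emph{Tau functions for the Dirac operator on the Poincar\'e disk}, Comm. Math. Phys. \textbf{165} (1994), 97--173.

\bibitem{Po} A. M. Polyakov, \emph{Quantum geometry of bosonic strings}, Phys. Lett. B \textbf{103} (1981), 207--210.

\bibitem{SMJ} M. Sato, T. Miwa, and M. Jimbo, \emph{Holonomic quantum fields III}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 577--629.

\bibitem{Va} D. V. Vassilevich, \emph{Heat kernel expansion: user's manual}, Phys. Rep. \textbf{388} (2003), 279--360.

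\bibitem{Ve} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
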